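\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Critical clustering of catalytic and mutually catalytic\\ Wright-Fisher diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

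\begin{document}
\maketitle

\begin{abstract}\noindent
Fleischmann and Swart conjectured that the long-time law of linearly interacting diffusions on $\Z^2$ is determined by a fixed point of a renormalization flow. We prove this on the unit square, under explicit nondegeneracy conditions, for all five effective boundaries for which their simulations indicate a unique fixed point. Each component may influence the noise of the other, and the noises may be correlated. A special case is a Wright-Fisher reactant with a Wright-Fisher catalyst, a problem left open by Greven, Klenke and Wakolbinger. For mutual catalysis, where the fixed point was known only numerically, we prove that it exists and is unique. We use neither a dual process nor uniqueness for the infinite system. Instead, we show that limits of local averages are martingales whose diffusion matrix is the conditional covariance of their terminal value, and we classify these martingales.
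\end{abstract}

\tableofcontents

\bigskip\noindent{\Large\bf Part I}

\section{Introduction and main result}

Linearly interacting diffusions on $\Z^2$ tend to cluster: after a long time, large regions of the lattice are nearly constant, at a value where the noise vanishes. For a single component in $[0,1]$ this value is $0$ or $1$, and conservation of the mean fixes its law. For two components there are in general too few conserved quantities to do so. Fleischmann and Swart \cite[Conjecture~A.3]{FS06} predicted that renormalization supplies the answer. One should solve their \emph{asymptotic fixed point equation}
\begin{equation}\label{afp}
\tfrac12\sum_{i,j}w^*_{ij}\,\pa_i\pa_jw^*+w^*=0
\end{equation}
for a matrix-valued function $w^*$, and run the driftless diffusion with diffusion matrix $w^*$ until time infinity. We prove this prediction for systems on the unit square.

\begin{definition}[Interacting diffusions]
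Let $D\subset\R^d$ be open, bounded and convex. Let $w=\sigma\sigma^{\rm T}$ be a continuous function from $\overline D$ to the nonnegative definite $d\times d$ matrices. Its zero set $\pa_wD$ is called the \emph{effective boundary}. Let $a$ be the jump rates of a symmetric irreducible random walk on $\Z^2$ with $\sum_\zeta a(\zeta)|\zeta|^2<\infty$, and let $p_t$ be its transition probabilities. A \emph{solution} is any $\overline D^{\Z^2}$-valued weak solution of
\begin{equation}\label{sde}
d\x_\xi(t)=\sum_\zeta a(\zeta)\big(\x_{\xi+\zeta}(t)-\x_\xi(t)\big)\,dt+\sigma(\x_\xi(t))\,dB_\xi(t)\qquad(\xi\in\Z^2),
\end{equation}
where the $B_\xi$ are independent Brownian motions.
\end{definition}

Now let $D=(0,1)^2$ and $h(s):=s(1-s)$. The following subsets of $\overline D$ are the effective boundaries 1--5 of \cite[Figure~2]{FS06}:
\[
\begin{gathered}
Z_1=\{0,1\}^2,\qquad Z_2=Z_1\cup\{x_1=0\},\qquad Z_3=Z_2\cup\{x_2=0\},\\
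Z_4=\{x_1\in\{0,1\}\},\qquad Z_5=Z_4\cup\{x_2=0\}.
\end{gathered}
\]

\begin{definition}[Five classes of diffusion matrices]\label{classes}
The class $\W_k$ consists of all $w$ with $\pa_wD=Z_k$ such that $w_{ii}(x)=0$ for $x_i\in\{0,1\}$ and, for some $\varrho<1$, $K<\infty$ and $\beta\in(0,1]$:
\begin{itemize}
\item[(i)] $w_{12}^2\le\varrho\,w_{11}w_{22}$.
\item[(ii)] If $k\in\{2,3\}$, then $x_2h(x_1)+|w_{12}(x)|\le Kw_{11}(x)$ and $w_{22}(x)\le Kx_1^\beta$. If $k=3$, the same holds with the two coordinates exchanged.
\item[(iii)] If $k\in\{4,5\}$, then $w_{22}\le Kw_{11}$.
\end{itemize}
\end{definition}

For such $w$, solutions exist by the usual finite-dimensional approximation. We do not need them to be unique or translation invariant.

By \cite{FS03} and \cite[Theorem~1.4]{FS06}, there is a concave nondecreasing $p^*\in C^2[0,1]$ with
\begin{equation}\label{pstar}
\tfrac12h\,(p^*)''+p^*(1-p^*)=0,\qquad p^*(0)=0,\quad p^*(1)=1 .
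\end{equation}
With $q^*$ as in part (a) below, put
\[
\begin{aligned}
w_1^*(x)&=\diag\big(h(x_1),h(x_2)\big),&w_2^*(x)&=\diag\big(h(x_1),p^*(x_1)h(x_2)\big),\\
w_3^*(x)&=\diag\big(q^*(x_1,x_2),q^*(x_2,x_1)\big),\qquad&w_4^*(x)=w_5^*(x)&=\diag\big(h(x_1),0\big).
\end{aligned}
\]
(The fifth fixed point in \cite{FS06} is set to zero on the edge $x_2=0$, which our process will not visit.)

\begin{theorem}[Main result]\label{main}\leavevmode

\noindent{\bf (a)} There is exactly one pair $(q_1,q_2)$ of functions, continuous on $[0,1]^2$ and positive and $C^2$ on $(0,1)^2$, such that
\begin{equation}\label{qeq}
\begin{aligned}
&\tfrac12\big(q_1\pa_1^2+q_2\pa_2^2\big)q_i+q_i=0&&\text{in }D\quad(i=1,2),\\
&q_1=h(x_1)1_{\{x_2=1\}},\quad q_2=h(x_2)1_{\{x_1=1\}}\quad&&\text{on }\pa D.
\end{aligned}
\end{equation}
It has the form $q_1(x_1,x_2)=q_2(x_2,x_1)=q^*(x_1,x_2)$. The function $q^*$ is concave and nondecreasing in $x_2$, and $q^*(x)\asymp x_1x_2\log(1/|x|)$ near the origin.

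\smallskip\noindent{\bf (b)} Let $w\in\W_k$, $1\le k\le5$, and let $\x$ be a solution with $\sum_\zeta p_t(\zeta)\x_\zeta(0)\to\theta\in[0,1]^2$ in probability as $t\to\infty$. If $k=5$, assume $\theta_2>0$. Let $I$ be the diffusion with generator $\frac12\sum_{i,j}(w^*_k)_{ij}\pa_i\pa_j$ and $I(0)=\theta$. Then, in the product topology,
\[
(\x_\xi(t))_{\xi\in\Z^2}\Longrightarrow(I(\infty))_{\xi\in\Z^2}\qquad(t\to\infty).
\]

\noindent{\bf (c)} Let $\bar\x_\alpha(t)$ be the average of $\x_\xi(t)$ over $|\xi|_\infty\le t^{\alpha/2}$. Jointly with the convergence in (b), and in the sense of finite-dimensional distributions,
\[
(\bar\x_\alpha(t))_{0<\alpha<1}\Longrightarrow\big(I(\log(1/\alpha))\big)_{0<\alpha<1}.
\]
\end{theorem}

The initial condition may be the constant $\theta$, or any shift-ergodic law with mean $\theta$.

Every matrix in the renormalization class $\W_{\rm cat}$ of \cite{FS06} belongs, up to a reflection, to $\W_1$, $\W_2$ or $\W_4$. So the conjecture holds for that whole class. In particular, $\W_2$ contains $\diag(\alpha h(x_1),p(x_1)h(x_2))$ for all $\alpha>0$ and all H\"older continuous $p\ge0$ with $p(0)=0<p(1)$. This is the model left open in \cite{GKW01}; see \cite[Section~4.1]{FS06}. A finite slope of $p$ at $0$ turns out not to be needed.

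The class $\W_3$ contains the mutually catalytic matrix $\diag(x_2h(x_1),x_1h(x_2))$. Here the limit law gives mass $\theta_1\theta_2$ to $(1,1)$ and the rest to the two axes. Its variances are $q^*(\theta_1,\theta_2)$ and $q^*(\theta_2,\theta_1)$.

\medskip\noindent{\bf Outline} Part I continues with the method and its relation to earlier work (Section~\ref{method}) and with open problems (Section~\ref{disc}). The proofs are in Part II.

\medskip\noindent{\bf Notation} The positive constants $K,c$ may change from line to line, and $f\asymp f'$ means $cf\le f'\le Kf$. We write $A:B=\tr(AB)$ and $v^{\otimes2}=vv^{\rm T}$. Martingales are taken right-continuous.

\section{Fixed point martingales}\label{method}

\subsection{A limit theorem for general diffusion matrices}

In this subsection $D$ and $w$ are arbitrary. For a space-time point $z=(t,\xi)$, write $\x(z)=\x_\xi(t)$ and $z_{b,\zeta}=(t-b,\xi+\zeta)$. By It\^o's formula,
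\[
M^z_u:=\sum_\zeta p_u(\zeta)\x(z_{u,\zeta})=\E[\x(z)\,|\,\F_{t-u}]\qquad(0\le u\le t).
\]
We call $u$ the \emph{scale}. As $u$ decreases, $M^z_u$ is a continuous martingale. Its quadratic variation between the scales $v\le u$ is
\begin{equation}\label{Adef}
A^z(v,u):=\int_v^u\sum_\zeta p_b(\zeta)^2\,w(\x(z_{b,\zeta}))\,db .
\end{equation}
Put $g(u):=\int_0^u\sum_\zeta p_b(\zeta)^2db$. This is asymptotic to a constant times $\log u$.

A finite measure on $\R\times\Z^2$ is \emph{$R$-smooth} if each shift $z\mapsto z_{b,\zeta}$, $b\ge0$, changes it by at most $K_0(\sqrt b+|\zeta|)/\sqrt R$ in total variation. Here $K_0$ is a large fixed constant. If $z$ has a smooth law, the shifts in (\ref{Adef}) can be undone. The expected quadratic variation is then $g(u)-g(v)$ times a matrix that does not depend on the scale. This leads to the following notion.

\begin{definition}[Fixed point martingale]\label{fpm}
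Let $(m(\tau))_{\tau\ge0}$ be a continuous $\overline D$-valued martingale, and put $C(\tau):=\Cov(m(\infty)\,|\,\F_\tau)$. We call $m$ a \emph{fixed point martingale} for $w$ if
\begin{itemize}
\item[(i)] $e^\tau C(\tau)$ is a martingale;
\item[(ii)] $m(\infty)\in\pa_wD$ a.s.;
\item[(iii)] $C(\tau)$ lies in the closed convex cone generated by $w(\overline D)$.
\end{itemize}
It is \emph{absorbed} if, for each $\tau$, $C(\tau)=0$ a.s.\ on $\{m(\tau)\in\pa_wD\}$.
\end{definition}

Since $C+m^{\otimes2}$ is always a martingale, (i) is equivalent to $d\langle m\rangle=C\,d\tau$. If $C=w^*(m)$ for a smooth function $w^*$, then (i) is equation (\ref{afp}). No Markov property is assumed, however.

\begin{definition}[Absorbing sets]\label{absdef}
A closed set $Z$ is \emph{absorbing} for $w$ if for every $\delta>0$ there are a relatively open $O\supset Z$ and an $R_0$ such that
\[
\E\big[|\x(z)-M^z_R|^2\,\big|\,\F_{t-R}\big]\le\delta\quad\text{on }\{M^z_R\in O\}
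\]
for all solutions and all $z=(t,\xi)$ with $t\ge R\ge R_0$.
\end{definition}

\begin{theorem}[Limits of local averages]\label{general}
Let $R_n\to\infty$ and let $\x^n$ be solutions. Let $z_n$ be random points, independent of $\x^n$, with $R_n$-smooth laws and time coordinates at least $2R_n$. Put $m^n(\tau):=M^{z_n}_u$ with $u=R_n^{\exp(-\tau)}$. Along a subsequence, the finite-dimensional distributions of $m^n$ converge to those of a fixed point martingale $m$, and
\[
\x^n(z_n)\Longrightarrow m(\infty),\qquad g(R_n)\,\E[w(\x^n(z_n))]\longrightarrow\E[C(0)].
\]
If $\pa_wD$ is absorbing, then $m$ is absorbed.
\end{theorem}

\subsection{Absorption and uniqueness on the square}

Two further results turn Theorem~\ref{general} into Theorem~\ref{main}.

\begin{proposition}[Absorption]\label{absorb}
If $w\in\W_k$ with $k\le4$, then $Z_k$ is absorbing. If $w\in\W_5$, then $Z_4$ is absorbing.
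\end{proposition}

The difficulty is that a catalyst density of order $1/\log t$ is invisible in the limit, yet still moves the reactant by an amount of order one. We must show that a small density quickly falls far below this level.

\begin{proposition}[Uniqueness]\label{unique}
Let $m$ be a fixed point martingale for $w\in\W_k$, absorbed if $k\in\{2,3\}$. Then $C(\tau)=w_k^*(m(\tau))$ a.s. For $k=5$ this is asserted on $\{m_2(\tau)>0\}$.
\end{proposition}

So the local noise is asymptotically a function of the local mean. Such a statement is usually an input to renormalization, obtained from an ergodic theorem. Here it follows from uniqueness for the limit problem.

\subsection{Previous rigorous results}

Clustering on the scales $t^{\alpha/2}$, with a Wright-Fisher diffusion in the time $\log(1/\alpha)$, was found by Cox and Griffeath \cite{CG86} for the voter model. For one-component interacting diffusions, see \cite{FG94,CFG96,CGS98}. With several components, Swart \cite{Swa00} proved universality of the limit law when $w$ has invariant harmonics. Catalytic matrices in general lack this property. Greven, Klenke and Wakolbinger \cite{GKW01} treated a Wright-Fisher reactant with a voter model catalyst, using duality, and found the function $p^*$.

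In \cite{FS06}, convergence to $w_1^*$, $w_2^*$ and $w_4^*$ was proved for iterated renormalization transformations of matrices with an autonomous catalyst. These transformations describe a hierarchical mean-field limit. The lattice statement was left as a conjecture, and $q^*$ was computed numerically. Two-way catalysis on the quadrant is studied in \cite{DP98,DGHSS08}, where the fixed points are explicit.

Dunlap and Gu \cite{DG22} and Dunlap and Graham \cite{DG23} derive the parabolic version of (\ref{afp}) for two-dimensional stochastic heat equations. They also follow heat-kernel averages in logarithmic time. Their noise is Lipschitz and attenuated by a logarithmic factor, whereas in (\ref{sde}) it has fixed strength and square-root degeneracies.

The proportionality behind Theorem~\ref{general} is a lattice form of the second moment formula of \cite{BCGH95}. The relation $d\langle m\rangle=C\,d\tau$ also holds in Eldan's stochastic localization \cite{Eld13}. Comparing a general solution with a smooth Markovian one is the idea of the four step scheme \cite{MPY94}. For $k=3$ we combine it with a version of the sliding method \cite{BN91}.

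\section{Discussion, open problems}\label{disc}

Condition (i) of Definition~\ref{classes} cannot be dropped. Two Wright-Fisher systems with equal initial states and the same noise remain equal, and their effective boundary is $Z_1$.

For general $D$ the conjecture remains open. The proof in Section~\ref{final} gives its conclusion whenever three conditions hold: $\pa_wD$ is absorbing; all absorbed fixed point martingales satisfy $C=w^*(m)$ for one continuous $w^*$ with zero set $\pa_wD$; and the martingale problem for $w^*$ is well-posed. It would be interesting to verify these for catalytic networks on $[0,1]^d$, $d\ge3$.

On the square we do not treat the sixth case of \cite[Figure~2]{FS06}, where $w$ vanishes on all of $\pa D$. There (\ref{afp}) has many solutions, and we do not know whether the system selects one. Nor do we study the orbits of the renormalization transformations themselves.

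\bigskip\noindent{\Large\bf Part II}

\medskip\noindent{\bf Outline of Part II} Section~\ref{lattice} proves Theorem~\ref{general} and Proposition~\ref{absorb}. Section~\ref{uniq} proves Proposition~\ref{unique} for $k\ne3$. Section~\ref{mutual} treats $k=3$ and proves Theorem~\ref{main}(a). These two sections do not involve the lattice. Section~\ref{final} completes the proof of Theorem~\ref{main}.

\section{Local averages}\label{lattice}

\subsection{Increments}

All estimates in this section are uniform over solutions. We use the standard random walk bounds
\[
\begin{gathered}
p_u(\zeta)\le\frac K{1+u},\qquad\sum_\zeta p_u(\zeta)^2\sim\frac{c_a}u,\qquad\sum_\zeta|\zeta|^2p_u(\zeta)\le Ku,\\
\sum_\eta|p_{u+b}(\eta+\zeta)-p_u(\eta)|\le K\frac{\sqrt b+|\zeta|}{\sqrt u}.
\end{gathered}
\]
They have three consequences. First, $M^z_u$ and $M^{z_{b,\zeta}}_{u-b}$ are averages of the same configuration, so
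\begin{equation}\label{shift}
\big|M^{z_{b,\zeta}}_{u-b}-M^z_u\big|\le K(\sqrt{|b|}+|\zeta|)/\sqrt u\qquad(|b|\le u/2).
\end{equation}
Second, $\int_0^u\sum_\zeta p_b(\zeta)^2(\sqrt b+|\zeta|)\,db\le K\sqrt u$. Hence for $R$-smooth $\pi$, bounded measurable $F$ and $0\le v\le u$,
\begin{equation}\label{avg}
\Big|\int\pi(dz)\int_v^u\sum_\zeta p_b(\zeta)^2F(z_{b,\zeta})\,db-\big(g(u)-g(v)\big)\int F\,d\pi\Big|\le K\|F\|_\infty\sqrt{u/R}.
\end{equation}
Third, for $v\ge1$ the measure with density $p_b(\zeta)/b$ at $z_{b,\zeta}$, $b\in[v,u]$, is $v$-smooth if $K_0$ is large enough. For $u\ge2v$, so is the probability measure $\pi^z_{v,u}$ with density $p_b(\zeta)^2/(g(u)-g(v))$ at these points.

When $z=(t,\xi)$ is fixed, we write $\E_u=\E[\,\cdot\,|\F_{t-u}]$.

\begin{lemma}[Moments of increments]\label{incr}
Let $\ell:\overline D\to[0,1]$ be affine and $2\le v\le u\le t$. Put $y=\ell(M^z_u)$, $\Delta=\ell(M^z_v)-y$ and $\eps=\log(u/v)/\log v$. Then
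\[
\E_u[\Delta^2]\le K(\eps y+v^{-1/4}),\qquad\E_u[\Delta^4]\le K(\eps y+\eps^2+v^{-1/4})\,\E_u[\Delta^2].
\]
\end{lemma}

\begin{proof}
Put $W=w:(\nabla\ell)^{\otimes2}$ and $r=\sqrt v$. Let $\pi$ have density $p_b(\zeta)/b$ at $z_{b,\zeta}$ for $v\le b\le u-r$. For $z'$ in its support,
\[
\E_u\big[A^{z'}(0,r):(\nabla\ell)^{\otimes2}\big]\le\E_u[\ell(\x(z'))^2]\le\E_u[\ell(\x(z'))].
\]
Integrate with respect to $\pi$. The right side gives at most $y\log(u/v)$. By (\ref{avg}), the left side gives $g(r)\int\E_u[W(\x(z'))]\,\pi(dz')+O(v^{-1/4})$. Since $g(r)\ge c\log v$ and $p_b^2\le Kp_b/b$, the scales in $[v,u-r]$ contribute at most $K(\eps y+v^{-1/4})$ to $\E_u[\Delta^2]$. The remaining scales contribute at most $Kr/v$. This proves the first bound.

Let $A$ be the quadratic variation of $\ell(M^z)$ between the scales $u$ and $v$. By the first bound, the part of $A$ still to come at scale $b$ has conditional mean at most $K(\eps\ell(M_b^z)+v^{-1/4})$. Integrating against $dA$, and using that $\ell(M^z)$ is a martingale, we get
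\[
\E_u[A^2]\le K\E_u\big[(\eps(y+\Delta)+v^{-1/4})A\big]\le K(\eps y+v^{-1/4})\E_u[A]+K\eps\big(\E_u[A]\,\E_u[A^2]\big)^{1/2}.
\]
Solve for $\E_u[A^2]$ and apply the Burkholder-Davis-Gundy inequality.
\end{proof}

In particular, if $t\ge R\log R$, $R/\log R\le r\le R$ and $|b|\le2R$, then
\begin{equation}\label{close}
\E\big|M^{z_{b,\zeta}}_r-M^z_R\big|\le o(1)\big(1+|\zeta|/\sqrt R\big)\qquad(R\to\infty).
\end{equation}
Indeed, with $U=R\log R$, Lemma~\ref{incr} lets us replace the two terms by $M^{z_{b,\zeta}}_{U-b}$ and $M^z_U$, and then (\ref{shift}) applies.

\subsection{Proof of Theorem~\ref{general}}

By Lemma~\ref{incr}, $\limsup_n\E|m^n(\tau')-m^n(\tau)|^4\le K(\tau'-\tau)^2$ for $|\tau'-\tau|\le1$. A diagonal argument and Kolmogorov's criterion give a subsequence along which the finite-dimensional distributions converge to those of a continuous process $m$. The $m^n$ are uniformly bounded martingales, so $m$ is a martingale. We use the usual augmentation of its filtration, and mostly drop the index $n$.

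Fix $\tau_1,\dots,\tau_j\le\tau$ and a bounded Lipschitz function $\phi$. Put $u_i=R^{\exp(-\tau_i)}$, $U=R^{\exp(-\tau)}$ and $\Phi(z)=\phi(M^z_{u_1},\dots,M^z_{u_j})$. We have $\E|M^z_{u_i+b}-M^z_{u_i}|^2\le Kb/U$. Together with (\ref{shift}), this gives
\[
\E|\Phi(z_{b,\zeta})-\Phi(z)|\le K_\phi(\sqrt b+|\zeta|)/\sqrt U\qquad(0\le b\le U/2).
\]
In $\E[\Phi(z)A^z(v,u)]$ we may therefore move $\Phi$ to the point at which $w$ is evaluated. Then (\ref{avg}), with $F(z)=\E[\Phi(z)w(\x(z))]$, shows that for the random point $z=z_n$ and $0\le v\le u\le U/2$,
\begin{equation}\label{key}
\E\big[\Phi(z)(M^z_v-M^z_u)^{\otimes2}\big]=\big(g(u)-g(v)\big)\,\E[\Phi(z)w(\x(z))]+O(\sqrt{u/U}).
\end{equation}

Take $u=R^{\exp(-\tau')}$ and $v=R^{\exp(-\tau'')}$ with $\tau<\tau'<\tau''$. The left side converges, and $g(u)-g(v)\sim(e^{-\tau'}-e^{-\tau''})g(R)$. So $g(R)\E[\Phi(z)w(\x(z))]$ has a limit $J(\phi)$, which does not involve $\tau'$ or $\tau''$. Letting $\tau''\to\infty$ and using continuity in $\tau'$, we obtain
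\[
\E\big[\phi(m(\tau_1),\dots,m(\tau_j))\,e^{\tau'}C(\tau')\big]=J(\phi)\qquad(\tau'\ge\tau).
\]
This proves property (i) of Definition~\ref{fpm}, and $J(1)=\E[C(0)]$. For $\phi\ge0$ the matrix $J(\phi)$ lies in the cone, which proves (iii).

Formula (\ref{key}) with $\phi=1$ and $v=0$ gives $\E|\x^n(z_n)-m^n(\tau')|^2\to e^{-\tau'}\tr J(1)$. Hence $\x^n(z_n)\Rightarrow m(\infty)$. Since $\E[w(\x^n(z_n))]\to0$, property (ii) follows.

Finally, let $\delta$ and $O$ be as in Definition~\ref{absdef}. For large $n$ we have $\E[|m^n(\tau')-m^n(\tau)|^2;\,m^n(\tau)\in O]\le\delta$. This passes to the limit because $O$ is open. Letting $\tau'\to\infty$ and $\delta\to0$ shows that $m$ is absorbed.\qed

\subsection{Proof of Proposition~\ref{absorb}}

Fix $z=(t,\xi)$, write $M^z_u=(y_u,y'_u)$, and let $\Var_u$ be the variance under $\E_u$. The bounds $\Var_R(\x^1(z))\le h(y_R)$ and $\Var_R(\x^2(z))\le h(y'_R)$ deal with the corners, and with the normal component at an edge. For $k=4,5$ we have $\Var_R(\x^2(z))\le K\Var_R(\x^1(z))$ by (\ref{Adef}), and we are done.

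By symmetry, it remains to show under Definition~\ref{classes}(ii) that for $0<\kappa\le1/4$ and $R\ge R_0(\kappa)$,
\begin{equation}\label{absgoal}
\Var_R(\x^2(z))\le K\kappa+\kappa^{-8}y_R,
\end{equation}
with $K$ independent of $\kappa$. Put
\[
L=(\log R)^{8/\beta},\qquad\eps=\frac{\log L}{\log R},\qquad\delta=\kappa^2,\qquad B=\{x:\eps^{2/\beta}\le x_1\le\delta^4,\ x_2\ge\delta\}.
\]

\emph{Step 1: the catalyst fluctuates.} Let $\sqrt R\le u\le R$, $y=y_u$ and $\Delta=y_{u/L^2}-y$. We claim that
\begin{equation}\label{lower}
\E_u[\Delta^2]\ge c\,\eps\delta y\quad\text{on }\{M^z_u\in B\}.
\end{equation}
Let $f(x)=x_1(x_2-x_1)$. Then $f\le x_2h(x_1)\le Kw_{11}$, and $\frac12w:\nabla^2f=w_{12}-w_{11}\ge-Kw_{11}$. Put $r=u/L^3$ and $\pi=\pi^z_{u/L^2,u/L}$. For $z'=z_{b,\zeta}$ in the support of $\pi$, It\^o's formula gives
\[
f(M^{z'}_{u-b})\le K\,\E_u\big[w_{11}(\x(z'))+A^{z'}_{11}(0,r)+A^{z'}_{11}(r,u-b)\big].
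\]
Integrate with respect to $\pi$, and put $\bar w=\int\E_u[w_{11}(\x(z'))]\,\pi(dz')$. By (\ref{shift}), $M^{z'}_{u-b}$ may be replaced by $M^z_u$ at a cost $KL^{-1/2}$. Use (\ref{avg}) for the second term on the right and Lemma~\ref{incr} for the third. The result is
\[
f(M^z_u)\le K\bar w\log R+K\eps y+KL^{-1/2}.
\]
On $B$ we have $f\ge y\delta/2$, and for large $R$ the last two terms are much smaller than $y\delta$. Thus $\bar w\ge c\delta y/\log R$. Since $\E_u[\Delta^2]\ge\E_u[A^z_{11}(u/L^2,u/L)]\ge c\bar w\log L$, the claim follows.

\emph{Step 2: little time is spent in $B$.} Lemma~\ref{incr} gives $\E_u[\Delta^4]\le K(y+\eps)^2\E_u[\Delta^2]$. So at least half of $\E_u[\Delta^2]$ comes from the event $|\Delta|\le K'(y+\eps)$, for a suitable $K'$. With $\gamma=\beta/4$, we have the elementary inequality
\[
y^\gamma+\gamma y^{\gamma-1}\Delta-(y+\Delta)^\gamma\ge c\,y^{\gamma-1}\frac{\Delta^2}{y+|\Delta|}.
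\]
By (\ref{lower}), on $\{M_u^z\in B\}$ and for large $R$,
\[
y^\gamma-\E_u[(y+\Delta)^\gamma]\ge c\,\eps\delta\frac{y^\gamma}{y+\eps}\ge c\,\eps\delta\min\{\delta^{-2},\eps^{-1/2}\}\ge c\,\eps/\delta .
\]
Off this event the left side is nonnegative. Let $u_i=RL^{-2i}$ for $0\le i<n:=\lfloor\kappa/\eps\rfloor$, so that $u_i\ge R^{1-2\kappa}$. Summing over $i$ gives
\[
\frac1n\sum_{i<n}\P\big[M^z_{u_i}\in B\,\big|\,\F_{t-R}\big]\le K\delta/\kappa=K\kappa .
\]

\emph{Step 3: conclusion.} For $u=u_i$, Lemma~\ref{incr} gives
\[
\Var_R(\x^2(z))\le K\kappa+\E_R[\Var_u(\x^2(z))].
\]
If $M^z_u\notin B$, one of three things happens. The event $y_u>\delta^4$ has conditional probability at most $\kappa^{-8}y_R$. If $y'_u<\delta$, then $\Var_u(\x^2(z))\le\delta$. If $y_u<\eps^{2/\beta}$, then $w_{22}\le Kx_1^\beta$ and Jensen's inequality give
\[
\Var_u(\x^2(z))\le K\int_0^u\frac{\E_u[y_b^\beta]}{1+b}\,db\le K\eps^2\log R=o(1).
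\]
Averaging over $i$ and using Step 2 proves (\ref{absgoal}).\qed

\section{Uniqueness of fixed point martingales}\label{uniq}

\subsection{Degeneration of the covariance}

Let $m$ be a fixed point martingale for $w\in\W_k$. In this subsection we may assume $\E[\tr C(0)]>0$, since otherwise $C\equiv0$. On the path space of $(m,C)$, let $\hat\P$ be the law whose density on $\F_\tau$ is $e^\tau\tr C(\tau)/\E[\tr C(0)]$. Under $\hat\P$,
\[
N(\tau):=C(\tau)/\tr C(\tau)
\]
is a bounded martingale. Let $N(\infty)$ be its limit.

\begin{lemma}[The limiting direction has rank one]\label{rank}
One has $\det N(\infty)=0$ $\hat\P$-a.s.
\end{lemma}

\begin{proof}
Let $G=\{\det N(\infty)>0\}$. We use Hunt's lemma: if uniformly bounded random variables $Y_\tau$ converge a.s.\ to $Y$, then $\hat\E[Y_\tau|\F_\tau]\to Y$ a.s. Limits of conditional expectations are taken along rational $\tau$. Conclusions about $m$ and $C$ extend to all $\tau$ by right-continuity.

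\emph{Step 1: a criterion.} Let $\phi\ge0$ be bounded and $C^2$ on $D$, and let $K,c>0$. The event that, for all large $\tau$,
\begin{equation}\label{crit}
m\in D,\qquad\tr C\le K\phi(m),\qquad\tfrac12C:\nabla^2\phi(m)\le-(1+c)\phi(m)
\end{equation}
is $\hat\P$-null. To see this, let $\sigma$ be the first time after $T$ at which (\ref{crit}) fails. Under $\P$, $e^{(1+c)\tau}\phi(m(\tau))$ is a supermartingale on $[T,\sigma]$. So $\hat\P[\sigma>\tau]\le K'e^\tau\E[\phi(m(\tau));\sigma>\tau]\to0$.

On $\pa D$ the matrix $C$ is singular, so on $G$ we have $m\in D$ for large $\tau$. We will cover $G$ by countably many events of the form (\ref{crit}).

\emph{Step 2: on $G$, $\dist(m(\tau),\pa D)\to0$.} Fix a compact $H\subset D$, a number $\eta>0$ and a point $b\in\pa D\setminus Z_k$. All segments from $H$ to $b$ stay at distance at least $3\delta$ from $Z_k$, for some $\delta>0$. Suppose $m(\tau)\in H$. Let $\sigma$ be the first later time at which $\det C<\eta(\tr C)^2$ or $\dist(m,Z_k)\le\delta$. Since $\tr C\ge\dist(m,Z_k)^2$, the time $\sigma$ is $\P$-a.s.\ finite.

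Change time so that $m$ has a diffusion matrix of trace one, and continue it after $\sigma$ by an independent Brownian motion. The resulting martingale is uniformly elliptic. The support theorem \cite[Theorem~I.8.5]{Bas98} says that such a process follows a given Lipschitz path, to any given accuracy, with probability bounded below. So with conditional $\P$-probability at least $c$, it stays within $\delta$ of the segment until it has left the closed square.

But $m$ does not leave the square. On this event $\sigma$ therefore comes first, with $\det N(\sigma)\le\eta$ and $\tr C(\sigma)\ge\delta^2$. Hence
\[
\hat\P\big[\det N(s)\le\eta\text{ for some }s\ge\tau\,\big|\,\F_\tau\big]\ge c\delta^2\quad\text{on }\{m(\tau)\in H\}.
\]
The left side tends to $0$ on $\{\det N(\infty)>\eta\}$. As $H$ and $\eta$ are arbitrary, the claim follows.

\emph{Step 3: test functions.} Let $F\in C^2(\overline D)$ vanish on $\pa D$. Then $F(m(\infty))=0$, and It\^o's formula under $\P$ gives
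\[
\frac{F(m(\tau))}{\tr C(\tau)}=-\frac12\hat\E\Big[\int_0^\infty e^{-s}N(\tau+s):\nabla^2F(m(\tau+s))\,ds\,\Big|\,\F_\tau\Big].
\]
Define random probability measures $\nu_\tau=\hat\E[\int_0^\infty e^{-s}\delta_{m(\tau+s)}ds\,|\,\F_\tau]$. By Hunt's lemma,
\begin{equation}\label{test}
\frac{F(m(\tau))}{\tr C(\tau)}=-\frac12\int N(\infty):\nabla^2F\,d\nu_\tau+o(1),
\end{equation}
and on $G$ all limit points of $\nu_\tau$ are carried by $\pa D$.

Let $F_0(x)=h(x_1)h(x_2)$ and take $F=F_0^2$. The left side of (\ref{test}) is nonnegative. On $\pa D$ we have $\nabla^2F=2(\nabla F_0)^{\otimes2}$, which vanishes only at the corners. So on $G$ all limit points of $\nu_\tau$ are carried by the corners. At a corner, $\frac12N:\nabla^2F_0=\pm N_{12}$, with the plus sign at the origin.

\emph{Step 4: the part of $G$ where $N_{12}(\infty)=0$.} Here (\ref{test}) gives $F_0(m)/\tr C\to0$. For $\phi=\sqrt{F_0}$, we have $\tr C\le K\sqrt{C_{11}C_{22}}\le K\phi(m)$ for large $\tau$, with a random $K$. Using $(\sqrt h)''=-\frac14h^{-3/2}$, we find
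\[
\frac{\frac12C:\nabla^2\phi(m)}{\phi(m)}\le-\frac{\sqrt{C_{11}C_{22}}-|C_{12}|}{4F_0(m)}\longrightarrow-\infty .
\]
So (\ref{crit}) holds for large $\tau$.

\emph{Step 5: the part of $G$ where $N_{12}(\infty)\ne0$.} Apply (\ref{test}) to $F_0\chi_v$, where $\chi_v$ is a smooth cutoff equal to $1$ near the corner $v$. For large $\tau$, the right side is nonzero for at least one $v$, so $m(\tau)$ lies in the support of some $\chi_v$. These supports can be arbitrarily small and $m$ is continuous. Hence $m$ converges to a corner, which after a reflection is the origin.

Then $\nu_\tau\Rightarrow\delta_0$, and (\ref{test}) with $F=F_0$ gives $m_1m_2/\tr C\to-N_{12}(\infty)$. Thus $C/(m_1m_2)$ converges to a positive definite matrix $B$ with $B_{12}=-1$. Choose a rational $\mu$ with $1/B_{22}<\mu<B_{11}$, and put $\phi(x)=x_1x_2/(x_1+\mu x_2)$. Then $\tr C\le K\phi(m)$ for large $\tau$, and differentiation gives
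\[
-\frac{\frac12C:\nabla^2\phi(m)}{\phi(m)}=\frac{\mu B_{22}m_1^2+2\mu m_1m_2+\mu B_{11}m_2^2}{m_1^2+2\mu m_1m_2+\mu^2m_2^2}+o(1).
\]
By the choice of $\mu$, the fraction on the right is bounded below by a constant larger than $1$. Again (\ref{crit}) holds for large $\tau$.
\end{proof}

The inequalities in Definition~\ref{classes}(i) and (iii) define closed convex cones, so they hold for $C$ and for $N(\infty)$. By Lemma~\ref{rank} and $\varrho<1$, we get $N_{12}(\infty)=N_{11}(\infty)N_{22}(\infty)=0$. For $k=4,5$ this forces $N_{22}(\infty)=0$. Since $N$ is a bounded $\hat\P$-martingale, we conclude that, $\P$-a.s.,
\begin{equation}\label{diagonal}
C_{12}\equiv0\quad\text{for all }k,\qquad C_{22}\equiv0\quad\text{for }k=4,5 .
\end{equation}

\subsection{Proof of Proposition~\ref{unique} for $k\ne3$}

If $m_i(\infty)\in\{0,1\}$, then $C_{ii}=h(m_i)$. With (\ref{diagonal}), this settles $k=1$ and $k=4$. It also settles $k=5$, because $m_2$ is then constant.

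For $k=2$ we have $C_{11}=h(m_1)$, so $m_1$ is a Wright-Fisher diffusion. Put $\delta=C_{22}-p^*(m_1)h(m_2)$. By (\ref{pstar}) and (\ref{diagonal}), the process $p^*(m_1)h(m_2)+m_2^2$ has drift $(1-p^*(m_1))\delta$, while $C_{22}+m_2^2$ is a martingale. Therefore
\[
\delta(\tau)\exp\int_0^\tau\big(1-p^*(m_1(s))\big)ds
\]
is a martingale. We have $\delta=0$ when $m_1=0$, by absorption. We also have $\delta=0$ when $m_1=1$, since then $m_2(\infty)\in\{0,1\}$.

A Wright-Fisher diffusion started at $s$ is unfixed at time $1$ with probability at most $Kh(s)$. Stopping the martingale at time $T+1$ thus gives
\[
\E|\delta(0)|\le K\,\E\Big[e^Th(m_1(T))\exp\Big(-\int_0^Tp^*(m_1(s))\,ds\Big)\Big].
\]
The change of measure by $e^Th(m_1(T))$ turns $m_1$ into the diffusion with generator $\frac12h\pa^2+(1-2x)\pa$, which is positive recurrent on $(0,1)$. Since $p^*(x)\ge x$, the right side tends to $0$. So $\delta(0)=0$, and a time shift gives $\delta\equiv0$.\qed

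\section{The mutually catalytic fixed point}\label{mutual}

Call a continuous martingale $m$ in $[0,1]^2$ \emph{mutually catalytic} if $e^\tau C(\tau)$ is a martingale, $C_{12}=0$, $m(\infty)\in Z_3$, and $C=0$ whenever $m_1m_2=0$. Here and below, ``whenever'' means almost surely at every finite stopping time. The axes cannot be left and $C$ is right-continuous. So by (\ref{diagonal}), every absorbed fixed point martingale for $w\in\W_3$ is mutually catalytic. We write $C_i=C_{ii}$.

\subsection{A priori bounds}

Put $\Gamma_r=\{x:\max(x_1,x_2)=r\}$ and $\Lambda(x)=\log(4/(x_1+x_2))$.

\begin{lemma}[A priori bounds]\label{apriori}
There are universal constants $r_0\in(0,\frac12]$, $K$ and $K_r$ $(0<r\le\frac12)$ such that every mutually catalytic martingale satisfies the following statements and their mirror images.
\begin{itemize}
\item[{\bf (a)}] $m_2h(m_1)\le C_1\le h(m_1)$ and $C_1\le22\,m_2^{3/4}$.
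\item[{\bf (b)}] Let $r\le r_0$ and $\mu>0$. If $C_1\le\mu C_2$ whenever $m\in\Gamma_r$, then this holds whenever $m\in[0,r]^2$.
\item[{\bf (c)}] $C_1\le K_r(1-m_1)^{1/3}C_2$ whenever $m_2\le1-r$.
\item[{\bf (d)}] $C_1\le Km_1m_2\Lambda(m)$ always, and $C_1\ge K^{-1}m_1m_2\Lambda(m)$ whenever $m\in[0,r_0]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following comparison principle. Let $O\subset D$ be open, and let $\psi\ge0$ be continuous on $\overline O$ and $C^2$ in $O$. Suppose that
\begin{equation}\label{barrier}
C_1+\tfrac12C:\nabla^2\psi(m)\le0\ \text{ whenever }m\in O,\qquad C_1\le\psi(m)\ \text{ whenever }m\in\pa O .
\end{equation}
Then $C_1\le\psi(m)$ whenever $m\in O$. Indeed, $C_1-\psi(m)$ is a bounded submartingale until $m$ leaves $O$, and $C(\infty)=0$. The principle also holds with these three inequalities reversed, provided $\psi=0$ on $\overline O\cap Z_3$. Note that $C_1=0$ on the left, right and bottom edges.

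(a) The bound $C_1\le h(m_1)$ is clear. Let $X=m(\infty)$. Since $X\in Z_3$,
\[
X_1^2=X_1X_2+X_1^2(1-X_2)\ge X_1X_2+(2m_1X_1-m_1^2)(1-X_2).
\]
The product $\Pi=m_1m_2$ is a martingale, so taking conditional expectations gives $C_1\ge m_2h(m_1)$. For $m_2\le\frac12$ we now have $C_1\le m_1$ and $C_2\ge m_1m_2/2$. Hence $\psi=22x_2^{3/4}$ satisfies (\ref{barrier}) on $(0,1)\times(0,\frac12)$. For $m_2\ge\frac12$ the last bound is trivial.

(b) The continuous martingale $\Pi$ ends in $\{0,1\}$. Its future supremum therefore has conditional mean $\Pi(1+\log(1/\Pi))$. By the Cauchy-Schwarz and Doob inequalities, this mean is at most $4(C_1+m_1^2)^{1/2}(C_2+m_2^2)^{1/2}$. It follows that
\[
\frac{C_1}{m_1^2}+\frac{C_2}{m_2^2}\ge\frac12\log\frac1\Pi-2 .
\]
The drift of $\Pi^{1/3}$ is $-\frac19(C_1/m_1^2+C_2/m_2^2)\Pi^{1/3}$. So if $r_0$ is small, $e^{2\tau}\Pi^{1/3}$ is a supermartingale from any time at which $m\in(0,r)^2$ until the exit time $\sigma$ from this box. By (a), $C_i\le K\Pi^{1/3}$. Hence $\E[e^TC_i(T);\sigma>T]\to0$. The claim follows by stopping the martingale $e^\tau(C_1-\mu C_2)$ at $\sigma\wedge T$.

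(c) We may assume $r\le r_0$. By (a), $C_1\le K(1-m_1)^{1/3}m_2^{1/2}$. In $O=(r/2,1)\times(0,\frac12)$ we have $C_2\ge rm_2/4$. So for large $B$, the function
\[
\psi=2r^{-3}(r-x_1)_+^3+B(1-x_1)^{1/3}(x_2-x_2^{3/2})
\]
satisfies (\ref{barrier}) in $O$. Indeed, $\frac12\pa_1^2\psi\le3r^{-2}$ and $\frac12\pa_2^2\psi=-\frac38B(1-x_1)^{1/3}x_2^{-1/2}$. Also $\psi\ge h(x_1)$ on the sides $x_1=r/2$ and $x_2=\frac12$. We conclude that
\begin{equation}\label{linear}
C_1\le K_r(1-m_1)^{1/3}m_2\quad\text{whenever }m_1\ge r,
\end{equation}
the case $m_2\ge\frac12$ being trivial. Together with (a), this proves (c) outside $[0,r)^2$. Part (b) extends it to that box.

(d) Outside $[0,r_0)^2$, (a) and (\ref{linear}) give $C_1\le Km_1m_2$. On $\Gamma_{r_0}$ they give $C_1\asymp m_1m_2$. The function $\psi=x_1x_2\Lambda(x)$ has
\[
\pa_1^2\psi=-\frac{x_2(x_1+2x_2)}{(x_1+x_2)^2},\qquad\pa_2^2\psi=-\frac{x_1(2x_1+x_2)}{(x_1+x_2)^2}.
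\]
Both are negative, and their sum lies in $[-2,-\frac32]$. In $(0,r_0)^2$ we have $C_1\asymp C_2$ by (c), and hence $-C:\nabla^2\psi(m)\asymp C_1$. Apply the comparison principle to a large and to a small multiple of $\psi$.
\end{proof}

\subsection{Construction of a solution}

For a pair $(q_1,q_2)$, put $S_i=q_i+x_i^2$ and $\rho=q_1/q_2$. The differential equations in (\ref{qeq}) say that $(\rho\,\pa_1^2+\pa_2^2)S_i=0$.

\begin{lemma}[Existence and convexity]\label{exist}
There is a solution of (\ref{qeq}) as in Theorem~\ref{main}(a), smooth in $D$, for which each $S_i$ is convex in $x_i$ and concave in the other variable.
\end{lemma}

\begin{proof}
Consider the grid $\{0,\frac1n,\dots,1\}^2$ with $n$ even, and let $\Delta_i$ be the second difference quotients. Let $\mathcal Q$ be the compact convex set of pairs of functions on the interior grid points with
\begin{equation}\label{box}
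x_2h(x_1)\le q_1\le h(x_1),\qquad x_1h(x_2)\le q_2\le h(x_2).
\end{equation}
Given $q\in\mathcal Q$, solve $(q_1\Delta_1+q_2\Delta_2)S_i=0$ with the boundary values prescribed by (\ref{qeq}). The function $x_1$ is harmonic for this operator, and $x_1^2+x_2h(x_1)$ is subharmonic. By the maximum principle, $S_1$ lies between them. The mirror statement holds for $S_2$, so $(S_1-x_1^2,S_2-x_2^2)\in\mathcal Q$. Brouwer's theorem gives a fixed point $q$ of this map.

The second derivative of $x_2^{3/4}$ is concave, so $\Delta_2x_2^{3/4}\le\pa_2^2x_2^{3/4}$. The barrier from Lemma~\ref{apriori}(a) therefore works on the grid and gives
\begin{equation}\label{gridbar}
q_1\le22x_2^{3/4},\qquad q_2\le22x_1^{3/4}.
\end{equation}

Let $v=\Delta_1S_1$. It equals $2$ on the bottom row and $0$ on the top row. The function $\Delta_2S_1$ equals $-\rho v$ in the interior and $0$ on the left and right columns. Let $\Delta_i^0$ be the symmetric matrices obtained from $\Delta_i$ with zero boundary conditions. The identity $\Delta_2\Delta_1S_1=\Delta_1\Delta_2S_1$ becomes
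\[
\Delta_1^0(\rho v)+\Delta_2^0v=-2n^21_{\{x_2=1/n\}} .
\]
The matrix acting on $v$ is the transpose of $\rho\Delta^0_1+\Delta^0_2$. By the maximum principle, the inverse of the latter has nonpositive entries. Hence $v\ge0$, and so $\Delta_2S_1\le0$. The same argument applies to $S_2$.

The bilinear interpolations of the $S_i$ are bounded and are convex or concave in each variable. They are therefore locally Lipschitz in $D$, uniformly in $n$, and a subsequence converges locally uniformly. The limit inherits the convexity properties, (\ref{box}) and (\ref{gridbar}). So it is positive in $D$ and takes the boundary values continuously.

The scheme is monotone and consistent, so the limits $S_i$ are viscosity solutions of $(\rho\pa_1^2+\pa_2^2)S_i=0$ (see \cite{BS91}). Here $\rho$ is positive and locally Lipschitz. By comparison, $S_i$ agrees on small discs with the classical solution given by Schauder theory \cite[Chapter~6]{GT01}. Bootstrapping gives smoothness.
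\end{proof}

Let $q$ be any solution as in Theorem~\ref{main}(a). The driftless diffusion with matrix $\diag(q_1,q_2)$ is well defined: its coefficients are locally Lipschitz in $D$, and on each edge it is constant or a Wright-Fisher diffusion. Its limit lies in the zero set $Z_3$ of $q$, and the processes $S_i(m)$ are bounded martingales. Hence $C_i=q_i(m)$, and the diffusion is mutually catalytic. As the starting point is arbitrary, Lemma~\ref{apriori} holds with $(x,q(x))$ in place of $(m,C)$.

\begin{lemma}[Regularity of the ratio]\label{ratio}
The function $\rho$ extends to a positive continuous function on $[0,1)^2$. Moreover, $|\rho(x)-\rho(0)|\le K|x|^\gamma$ near the origin, for some $\gamma>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{apriori}(c), $\mathcal L=\rho\pa_1^2+\pa_2^2$ is uniformly elliptic on $(0,1-r]^2$ for each $r>0$. There $\mathcal Lq_i=-2q_i/q_2$ is bounded. Krylov's boundary estimate \cite[Theorem~9.31]{GT01} states that a solution of such an equation which vanishes on a flat piece of the boundary, divided by the distance to that piece, is continuous up to it. These quotients are positive by Lemma~\ref{apriori}(a). This gives the extension to the open left and bottom edges.

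For $r\le r_0$, let $\overline\rho$ and $\underline\rho$ be the supremum and infimum of $\rho$ on $(0,r]^2$, and put $\omega(r)=\overline\rho-\underline\rho$. The functions $\overline\rho q_2-q_1$ and $q_1-\underline\rho q_2$ are nonnegative on this box and satisfy $\mathcal Lu=-2u/q_2\le0$. Their sum is $\omega(r)q_2$. By Lemma~\ref{apriori}(d), one of them, say $u$, is at least $c\,\omega(r)r^2\log(1/r)$ on half of $[r/4,r/2]^2$, in the sense of area.

The weak Harnack inequality \cite[Theorem~9.22]{GT01} extends this bound, with a smaller $c$, to all of $[r/8,7r/8]^2$. The barrier in Hopf's lemma, applied in discs of radius $r/4$ touching the axes at $(r/2,0)$ and $(0,r/2)$, then gives
\[
u\ge c\,\omega(r)x_1x_2\log(1/r)\ge c'\omega(r)q_2\quad\text{on }\Gamma_{r/2}.
\]
By Lemma~\ref{apriori}(b) or its mirror image, $u\ge c'\omega(r)q_2$ on $[0,r/2]^2$. Hence $\omega(r/2)\le(1-c')\omega(r)$, which proves the claim at the origin.
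\end{proof}

\subsection{Sliding}

\begin{proposition}[Identification of the covariance]\label{slide}
Let $q$ be as in Lemma~\ref{exist}. Every mutually catalytic martingale satisfies $C_i=q_i(m)$ for $i=1,2$.
\end{proposition}

\begin{proof}
For $\la>1$, put
\[
q_1^\la(x)=\la^2q_1(x_1/\la,\la x_2),\qquad q_2^\la(x)=\la^{-2}q_2(x_1/\la,\la x_2).
\]
Let $\rho^\la=q_1^\la/q_2^\la$ and $S^\la_i=q_i^\la+x_i^2$. On the rectangle $(0,\la)\times(0,1/\la)$ we have $(\rho^\la\pa_1^2+\pa_2^2)S_i^\la=0$, with the same convexity properties as before. Let $O_\la=(0,1)\times(0,1/\la)$ and consider the statement
\[
(\mathrm P_\la)\qquad C_1\le\rho^\la(m)\,C_2\quad\text{whenever }m\in O_\la .
\]
For $\la\ge2$, Lemma~\ref{apriori}(c) gives $C_1\le KC_2$ and $\rho^\la\ge\la^4/K$ in $O_\la$. So $(\mathrm P_\la)$ holds for large $\la$. The set of $\la>1$ for which it holds is closed under decreasing limits in $(1,\infty)$. We show that $(\mathrm P_\la)$ implies $(\mathrm P_{\la'})$ for all $\la'$ slightly below $\la$. In Steps 1--3, constants may depend on $\la$.

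\emph{Step 1: a gap.} In $O_\la$, the drift of $S_i^\la(m)$ is
\[
\tfrac12\pa_1^2S_i^\la(m)\,\big(C_1-\rho^\la(m)C_2\big).
\]
By $(\mathrm P_\la)$ and convexity, it is nonpositive for $i=1$ and nonnegative for $i=2$. Since $C_i+m_i^2$ is a martingale, both $q_1^\la(m)-C_1$ and $C_2-q_2^\la(m)$ are bounded supermartingales until $m$ leaves $O_\la$. We check them on $\pa O_\la$, using Lemma~\ref{apriori}(a).
\begin{itemize}
\item On the axes both vanish. They also vanish in the limit if $m$ never leaves $O_\la$.
\item On $x_2=1/\la$, we have $q_1^\la=x_1(\la-x_1)\ge h(x_1)+(\la-1)x_1$ and $q_2^\la=0$.
\item On $x_1=1$, we have $C_1=0$ and $q_1^\la\ge(\la-1)x_2$, while $q_2^\la\le h(x_2)$ and $C_2=h(m_2)$.
\end{itemize}
Since $m_1m_2$ is a martingale, it follows that
\begin{equation}\label{gap}
C_1\le q_1^\la(m)-(\la-1)m_1m_2,\qquad C_2\ge q_2^\la(m)\qquad\text{whenever }m\in O_\la .
\end{equation}

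\emph{Step 2: the gap is uniform.} By (\ref{gap}) and Lemma~\ref{apriori}(d) for $q$,
\begin{equation}\label{loggap}
C_1\le\big(1-c/\Lambda(m)\big)\rho^\la(m)\,C_2\quad\text{whenever }m\in O_\la .
\end{equation}
This gain disappears at the origin, but only logarithmically. By Lemma~\ref{ratio}, $\rho^\la/\rho^\la(0)$ differs from $1$ by at most $Kr^\gamma$ on $[0,r]^2$. Fix $r$ so small that $Kr^\gamma$ is much smaller than $c/\log(1/r)$. Then (\ref{loggap}) gives $C_1\le(1-2\eta)\rho^\la(0)C_2$ on $\Gamma_r$, for an $\eta>0$ with $\eta\ge Kr^\gamma$. By Lemma~\ref{apriori}(b), the same holds in $[0,r]^2$. Outside this box $\Lambda$ is bounded. After decreasing $\eta$, we thus have
\begin{equation}\label{strict}
C_1\le(1-\eta)\rho^\la(m)\,C_2\quad\text{whenever }m\in O_\la .
\end{equation}

\emph{Step 3: decreasing $\la$.} Let $(1+\la)/2\le\la'<\la$. In $O_{\la'}$, Lemma~\ref{apriori}(c) gives $C_1\le KC_2$. Its mirror image for $q$ gives $\rho^{\la'}(x)\ge c(1-\la'x_2)^{-1/3}$. So there is an $s>0$, independent of $\la'$, such that the inequality in $(\mathrm P_{\la'})$ holds when $\la'm_2\ge1-s$.

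Now let $x\in O_{\la'}$ with $\la'x_2<1-s$, and let $\la'$ be close to $\la$. Then $x\in O_\la$, and the points $(x_1/\la,\la x_2)$ and $(x_1/\la',\la'x_2)$ are close together in a fixed compact subset of $[0,1)^2$. Lemma~\ref{ratio} gives $\rho^{\la'}(x)\ge(1-\eta)\rho^\la(x)$. With (\ref{strict}), this proves $(\mathrm P_{\la'})$.

\emph{Step 4: conclusion.} It follows that $(\mathrm P_\la)$, and hence (\ref{gap}), holds for all $\la>1$. Letting $\la\downarrow1$ gives $C_1\le q_1(m)$ and $C_2\ge q_2(m)$ whenever $m\in D$. The mirror images of $m$ and $q$ satisfy the same hypotheses, which gives the reverse inequalities. On $\pa D$, equality follows from absorption and Lemma~\ref{apriori}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and of Proposition~\ref{unique} for $k=3$]
Let $\tilde q$ be any solution of (\ref{qeq}) with the stated regularity. The associated diffusion started at $x$ is mutually catalytic, with $C_i(0)=\tilde q_i(x)$. So $\tilde q=q$ by Proposition~\ref{slide}. In particular $q$ equals its mirror image.

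The function $q^*=q_1$ is concave in $x_2$, and by (\ref{box}) it is largest at $x_2=1$. Hence it is nondecreasing in $x_2$. Its behavior at the origin is given by Lemma~\ref{apriori}(d). Finally, Proposition~\ref{slide} and (\ref{diagonal}) give Proposition~\ref{unique} for $k=3$.
\end{proof}

\section{Proof of the main result}\label{final}

It remains to prove parts (b) and (c). Theorem~\ref{general} concerns random points, so the task is to pass to a fixed site and time. Write $w^*=w_k^*$. Put $\chi=0$ if $k\le4$, and $\chi(x)=(1-2x_2/\theta_2)_+$ if $k=5$.

\emph{Step 1: local equilibrium.} Consider all solutions and all independent random points $z'$ with an $R$-smooth law and time coordinate at least $2R$. Uniformly over these, as $R\to\infty$,
\begin{equation}\label{LE}
\big|g(R)\,\E[w(\x(z'))]-\E[w^*(M^{z'}_R)]\big|\le\E[\chi(M^{z'}_R)]+o(1).
\end{equation}
Otherwise, apply Theorem~\ref{general} to a sequence of counterexamples. By Propositions~\ref{absorb} and~\ref{unique}, the limit satisfies $|C(0)-w^*(m(0))|\le\chi(m(0))$, which is a contradiction.

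\emph{Step 2: the martingale problem.} Let $z=(t,0)$ and $R\log R\le t$, and let $F\in\F_{t-4R}$ have positive probability. Conditioned on $F$, the process $\x(t-4R+\cdot)$ is again a solution. Apply (\ref{LE}) to it, with $z'$ distributed according to $\pi^z_{R,2R}$. By (\ref{close}) we may replace $M^{z'}_R$ by $M^z_R$. This gives
\begin{equation}\label{block}
\big|\E[1_FA^z(R,2R)]-d_R\,\E[1_Fw^*(M^z_R)]\big|\le d_R\big(\E[1_F\chi(M^z_R)]+o(1)\big),
\end{equation}
where $d_R=(g(2R)-g(R))/g(R)\sim\log\log2R-\log\log R$.

Let $m^t(\tau)=M^z_u$ with $u=t^{\exp(-\tau)}$. As in the proof of Theorem~\ref{general}, Lemma~\ref{incr} shows that every sequence $t\to\infty$ has a subsequence along which $m^t$ converges, in finite-dimensional distributions, to a continuous martingale $m$. By assumption, $m(0)=\theta$.

Let $\tau<\tau'<\tau''$, and let $\Phi\ge0$ be a bounded continuous function of finitely many values of the path up to time $\tau$. By integrating over level sets, we may replace $1_F$ by $\Phi(m^t)$ in (\ref{block}) for all $R\le t^{\exp(-\tau')}$, once $t$ is large. Sum over dyadic $R$ between $t^{\exp(-\tau'')}$ and $t^{\exp(-\tau')}$. The $d_R$ are asymptotically the increments of the time variable, and by Lemma~\ref{incr} the Riemann sums converge. We obtain
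\[
\Big|\E\Big[\Phi(m)\Big((m(\tau'')-m(\tau'))^{\otimes2}-\int_{\tau'}^{\tau''}w^*(m(s))\,ds\Big)\Big]\Big|\le\E\Big[\Phi(m)\int_{\tau'}^{\tau''}\chi(m(s))\,ds\Big].
\]
So $\langle m\rangle$ has a density that differs from $w^*(m)$ by at most $\chi(m)$. If $k=5$, then $m_2$ has no quadratic variation while it exceeds $\theta_2/2$. It is therefore constant, and $\chi(m)=0$.

In all cases, $m$ solves the martingale problem for $\frac12w^*:\nabla^2$. This problem is well-posed, because $w^*$ has a locally Lipschitz square root in $D$, and on each edge the process is constant or a Wright-Fisher diffusion. Hence $m^t\Rightarrow I$ in finite-dimensional distributions.

\emph{Step 3: single sites.} The limit $I(\infty)$ lies in the zero set of $w^*$, which is $Z_k$ for $k\le4$ and $Z_4$ for $k=5$. By Proposition~\ref{absorb} this set is absorbing. For fixed $\xi$, (\ref{shift}) gives $M^{(t,\xi)}_u-M^z_u\to0$ as $u\to\infty$. Therefore
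\[
\lim_{\tau\to\infty}\limsup_{t\to\infty}\E|\x_\xi(t)-m^t(\tau)|^2=0\qquad(\xi\in\Z^2).
\]
This proves (b), jointly with the convergence of $m^t$.

\emph{Step 4: blocks.} Let $0<\alpha<1$, $R=t^\alpha$ and $r=R/\log R$. Convolution with $p_r$ changes the uniform distribution on $\{|\xi|_\infty\le\sqrt R\}$ by $o(1)$ in total variation. So $\bar\x_\alpha(t)$ is within $o(1)$ of the average of $M^{(t+r,\xi)}_r$ over this block. By (\ref{close}), that average is within $o(1)$ in $L^1$ of $M^z_R=m^t(\log(1/\alpha))$. This proves (c).\qed

\end{document}
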